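\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\set}{\mathsf{set}}
\newcommand{\find}{\mathsf{find}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\match}[5]{\mathsf{case}\ #1\ \{\iota_1(#2)\mapsto #3\mid\iota_2(#4)\mapsto #5\}}
\newcommand{\defeq}{\triangleq}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\tv}[1]{|#1|_{\s}}
\newcommand{\fast}{\forall^{\{\mathrm{st}\}}}
\newcommand{\faN}{\forall^{\{\N\}}}
\newcommand{\exN}{\exists^{\{\N\}}}
\newcommand{\LLPO}{\mathrm{LLPO}^{\mathrm{st}}}

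\begin{document}
\title{Two searches for LLPO in realizability with slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{realizability, nonstandard arithmetic, LLPO, Idealization}

\begin{abstract}
In this paper we revisit the theorem of Dinis and Miquey according to
which a nonstandard version of LLPO has a universal realizer in their
stateful interpretation of arithmetic. The theorem is false as stated:
no term of their calculus realizes the scheme. What is true has a proof
of a few lines. From any realizer of the premise, two fixed searches
produce candidates for the two disjuncts, and one of them is correct.
This realizes the unmodified scheme, for internal and external formulas
alike, once a nondeterministic choice is added to the calculus. In the
original calculus, it realizes the scheme in which the conclusion need
not say which disjunct holds. We also give a short proof of Idealization,
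with atomic formulas closed under anti-reduction.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we look for a direct proof of the main result of Dinis and
Miquey's \emph{Stateful realizers for nonstandard analysis}~\cite{DM23}.
Their interpretation, introduced in~\cite{DM21}, imitates the ultrapower
construction by running $\lambda$-terms next to a memory cell. The content
of the cell selects a slice of the model, and a term which realizes a
formula in all slices is called a universal realizer. The result in
question \cite[Section~6.3]{DM23} asserts that a certain term is a
universal realizer of
\[
 \LLPO\defeq\big(\fast x.\fast y.(A(x)\lor B(y))\big)\to
 \big(\fast x.A(x)\big)\lor\big(\fast y.B(y)\big)
\]
for all internal formulas $A$ and $B$. The argument adapts a derivation
found in~\cite{BBS12}. It goes through eleven auxiliary realizers, two
External Inductions, glueing, Transfer and a nonstandard number.

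We do not prove this statement in the calculus of~\cite{DM23}, because it
is false there, for the proposed term and for any other
(Theorem~\ref{t:no}). However, the only thing that cannot be computed is
the bit saying which disjunct holds. A realizer of the premise colours each
cell of $\N\times\N$ by the disjunct it selects. Either every row contains
the first colour or every column contains the second. Hence a search along
rows realizes the first disjunct, or a search along columns realizes the
second (Theorem~\ref{t:two}). This argument uses none of the tools listed
above and applies to arbitrary formulas. It gives the exact statement
of~\cite{DM23} in the calculus extended with a choice instruction
(Corollary~\ref{c:fork}), and the statement without the bit in the
original calculus (Corollary~\ref{c:untagged}).

The other principle highlighted in~\cite{DM23} is Idealization. We realize
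it in the original calculus, without storage operators or witness
extraction (Theorem~\ref{t:ideal}). No result of~\cite{DM23} is used in
our proofs, which are carried out in a classical metatheory.

\subsection*{Outline}
We first recall the interpretation (Section~\ref{s:slices}). The two
searches are presented in Section~\ref{s:llpo}, and Section~\ref{s:limits}
shows that they cannot be merged in the original calculus.
Section~\ref{s:ideal} deals with Idealization. We end with related work
and a question in Section~\ref{s:related}.

\section{Realizability with slices}\label{s:slices}

The definitions below are those of~\cite{DM23}, written slice by slice,
except for the instruction $\oplus$ and the second reading of relations.

\subsection{Stateful computations}
Terms are given by the following grammar, where $i\in\{1,2\}$:
\begin{align*}
 t,u::={}& x\mid 0\mid\suc\mid\rec\mid\get\mid\set\mid\lambda x.t\mid t\,u
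          \mid(t,u)\mid\pi_i(t)\mid\iota_i(t)\\
         &\mid\match{t}{x_1}{t_1}{x_2}{t_2}.
\end{align*}
Let $\Lambda$ be the set of closed terms, $\overline n\defeq\suc^n0$ and
$I\defeq\lambda x.x$. A \emph{state} is a number $\s\in\N$, and reduction
acts on pairs $(t;\s)$. The following steps leave the state $\s$ unchanged:
\begin{gather*}
 (\lambda x.t)\,u\triangleright t[u/x]\qquad
 \pi_i(t_1,t_2)\triangleright t_i\qquad
 \get\triangleright\overline{\s}\\
 \rec\,u_0\,u_1\,0\triangleright u_0\qquad
 \rec\,u_0\,u_1\,(\suc\,t)\triangleright u_1\,t\,(\rec\,u_0\,u_1\,t)\\
 \match{\iota_i(u)}{x_1}{t_1}{x_2}{t_2}\triangleright t_i[u/x_i].
\end{gather*}
In addition, $(\set\,\overline n\,t;\s)\triangleright(t;\max(n,\s))$.
Steps may be performed in the contexts $[\,]\,u$, $\pi_i([\,])$,
$\suc\,[\,]$, $\rec\,u_0\,u_1\,[\,]$, $\set\,[\,]\,u$ and
$\mathsf{case}\ [\,]\ \{\dots\}$, possibly nested. We write $\red$ for the
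reflexive-transitive closure, and $t\red_\s u$ for $(t;\s)\red(u;\s)$.
As the state never decreases, it is constant along such a reduction.

We call this the \emph{original calculus}. The \emph{calculus with choice}
also has terms $t\oplus u$, with the state-preserving steps
$t\oplus u\triangleright t$ and $t\oplus u\triangleright u$. The rest of
this section applies to both calculi.

\subsection{Truth values}
A set $S\subseteq\Lambda\times\N$ is \emph{saturated} if it contains every
pair that reduces to one of its elements. An \emph{individual} is a
function from states to $\N$. It is \emph{standard} if it is constant, in
which case we identify it with its value. The individual $\s\mapsto\s$ is
denoted by $\delta$. A valuation $\rho$ maps first-order variables to
individuals, and $k$-ary predicate variables to functions from $\N^k$ to
saturated sets. First-order expressions are built with arbitrary
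arithmetical functions, which act pointwise. We leave $\rho$ implicit and
write individuals directly in formulas. A formula is \emph{internal} if
the predicate $\mathrm{st}$ does not occur in it.

\begin{defi}
The set $\tv A\subseteq\Lambda$ of realizers of $A$ in the state $\s$ is
given by
\begin{align*}
 \tv{\mathrm{st}(e)}&\defeq\Lambda\text{ if $e$ is standard, and }
                     \emptyset\text{ otherwise},\\
 \tv{X(e_1,\dots,e_k)}&\defeq\{t:(t;\s)\in\rho(X)(e_1(\s),\dots,e_k(\s))\},\\
 \tv{\{\mathrm{Nat}(e)\}\mapsto A}&\defeq\{t:t\,\overline{e(\s)}\in\tv A\},\\
 \tv{A\to B}&\defeq\{t:t\,u\in\tv B\text{ for all }u\in\tv A\},\\
 \tv{A_1\land A_2}&\defeq\{t:\pi_1(t)\in\tv{A_1}\text{ and }
                              \pi_2(t)\in\tv{A_2}\}.
\end{align*}
The quantifiers $\forall$ and $\exists$, of either order, are intersections
and unions over all values of the variable. Finally, $t\in\tv{A_1\lor A_2}$
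if the following holds for all saturated $S$ and all branches $t_1,t_2$:
if $(t_i[u/x_i];\s)\in S$ for all $i$ and all $u\in\tv{A_i}$, then
$(\match{t}{x_1}{t_1}{x_2}{t_2};\s)\in S$.

We write $t\Vvdash A$, and call $t$ a \emph{universal realizer}, if
$t\in\tv A$ for every $\s$.
\end{defi}

The language also has atoms for relations $R\subseteq\N^2$. Two readings of
them occur in~\cite{DM23}:
\begin{align}
 \tv{R(e,e')}&=\{t:R(e(\s),e'(\s))\},\tag{L}\\
 \tv{R(e,e')}&=\{t:(t;\s)\red(t';\s')\text{ and }R(e(\s'),e'(\s'))
                \text{ for some }t',\s'\}.\tag{C}
\end{align}
The first is the literal definition. The second is its closure under
anti-reduction, which is used tacitly whenever a realizer raises the state
to make an atom true. Our results on $\LLPO$ hold under both.

The abbreviations are $\bot\defeq\forall X.X$, $\neg A\defeq A\to\bot$,
$(e=e')\defeq\forall Z.(Z(e)\to Z(e'))$ and
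\begin{align*}
 \faN x.A&\defeq\forall x.(\{\mathrm{Nat}(x)\}\mapsto A),\\
 \fast x.A&\defeq\forall x.(\mathrm{st}(x)\to(\{\mathrm{Nat}(x)\}\mapsto A)),\\
 \exN x.A&\defeq\forall X.((\faN x.(A\to X))\to X).
\end{align*}
Since $\emptyset$ is saturated, $\bot$ has no realizer in either calculus.
The next lemma unfolds the definitions that we need.

\begin{lem}\label{l:basic}
For all formulas and every state $\s$:
\begin{enumerate}
 \item (Anti-reduction) If $t\red_\s t'$ and $t'\in\tv A$, then $t\in\tv A$.
 \item $t\in\tv{\fast x.A(x)}$ if and only if $t\,w\,\overline n\in\tv{A(n)}$
       for all $w\in\Lambda$ and $n\in\N$.
 \item $t\in\tv{A_1\lor A_2}$ if and only if $t\red_\s\iota_i(u)$ for some
       $i$ and some $u\in\tv{A_i}$.
 \item $\tv{e=e'}$ contains $I$ if $e(\s)=e'(\s)$, and is empty otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By induction on $A$. Atoms are immediate, and the property is preserved
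by unions and intersections. For the connectives, perform the reduction in
the context $[\,]\,u$, $\pi_i([\,])$ or $\mathsf{case}\ [\,]\ \{\dots\}$,
and use the induction hypothesis or the saturation of $S$.

(2) The premise $\mathrm{st}(x)$ is realized by every term if $x$ is
constant, and by none otherwise.

(3) If $t\red_\s\iota_i(u)$ with $u\in\tv{A_i}$, the case analysis on $t$
reduces in the state $\s$ to $t_i[u/x_i]$, and we use the saturation of
$S$. Conversely, take $t_i\defeq\iota_i(x_i)$ and the saturated set
\[
 S\defeq\{(v;\s'):(v;\s')\red(\iota_i(u);\s)
          \text{ for some $i$ and }u\in\tv{A_i}\}.
\]
Then the case analysis on $t$ reduces in the state $\s$ to some
$\iota_i(u)$ with $u\in\tv{A_i}$. Such a reduction must first turn $t$ into
an injection and then return that injection, which is irreducible. Hence
$t\red_\s\iota_i(u)$.

(4) The first claim follows from (1). For the second, let $Z$ send $e(\s)$
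to $\Lambda\times\N$ and all other numbers to $\emptyset$.
\end{proof}

\section{LLPO}\label{s:llpo}

Let $A(x)$ and $B(y)$ be any formulas, possibly external and with
parameters, such that $y$ is not free in $A$ and $x$ is not free in $B$.
We write
\[
 H\defeq\fast x.\fast y.(A(x)\lor B(y)),\qquad
 C_1\defeq\fast x.A(x),\qquad C_2\defeq\fast y.B(y),
\]
so that $\LLPO$ is $H\to C_1\lor C_2$.

\subsection{Two searches}
Suppose that $h$ realizes $H$. To realize $A(n)$, we can query $h$ at
$(n,0),(n,1),\dots$ until it selects the first disjunct. To realize $B(m)$,
we can query it at $(0,m),(1,m),\dots$ until it selects the second. Let
$\Theta\defeq(\lambda af.f\,(a\,a\,f))\,(\lambda af.f\,(a\,a\,f))$ be
Turing's fixed-point combinator, for which
$\Theta\,F\red_\s F\,(\Theta\,F)$, and put
\begin{align*}
 \find_1&\defeq\Theta\,\big(\lambda rgk.\,
          \match{(g\,k)}{a}{a}{b}{r\,g\,(\suc\,k)}\big),\\
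 \find_2&\defeq\Theta\,\big(\lambda rgk.\,
          \match{(g\,k)}{a}{r\,g\,(\suc\,k)}{b}{b}\big),\\
 \row&\defeq\lambda hwx.\,\find_1\,(\lambda y.h\,0\,x\,0\,y)\,0,\\
 \col&\defeq\lambda hwy.\,\find_2\,(\lambda x.h\,0\,x\,0\,y)\,0.
\end{align*}
Thus, whenever $g\,\overline k\red_\s\iota_j(u)$, we have
\begin{equation}\label{e:find}
 \find_i\,g\,\overline k\ \red_\s\
 \begin{cases}
  u&\text{if }j=i,\\
  \find_i\,g\,\overline{k+1}&\text{if }j\neq i.
 \end{cases}
\end{equation}

\begin{thm}[Two searches]\label{t:two}
In either calculus, for every state $\s$ and every $h\in\tv H$, we have
$\row\,h\in\tv{C_1}$ or $\col\,h\in\tv{C_2}$.
\end{thm}
\begin{proof}
By Lemma~\ref{l:basic}(2,3), we can fix for all $n,m\in\N$ a reduction
\[
 h\,0\,\overline n\,0\,\overline m\red_\s\iota_{c(n,m)}(u_{n,m}),
\]
where $u_{n,m}\in\tv{A(n)}$ if $c(n,m)=1$, and $u_{n,m}\in\tv{B(m)}$ if
$c(n,m)=2$.

Suppose that for every $n$ there is an $m$ with $c(n,m)=1$. For the least
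such $m$ and any $w$, \eqref{e:find} gives
$\row\,h\,w\,\overline n\red_\s u_{n,m}\in\tv{A(n)}$. Hence
$\row\,h\in\tv{C_1}$ by Lemma~\ref{l:basic}(1,2).

Otherwise, some $n_0$ satisfies $c(n_0,m)=2$ for all $m$. So for every $m$
there is a least $n$ with $c(n,m)=2$, and \eqref{e:find} gives
$\col\,h\,w\,\overline m\red_\s u_{n,m}\in\tv{B(m)}$. Hence
$\col\,h\in\tv{C_2}$.
\end{proof}

\subsection{Realizers}
It remains to put the two candidates together. With $\oplus$, we obtain the
statement of~\cite{DM23} without its restriction to internal formulas.

\begin{cor}[$\LLPO$]\label{c:fork}
In the calculus with choice, for all $A$ and $B$,
\[
 \lambda h.\big(\iota_1(\row\,h)\oplus\iota_2(\col\,h)\big)\Vvdash\LLPO.
\]
\end{cor}
\begin{proof}
Applied to $h\in\tv H$, this term reduces in the state $\s$ to
$\iota_1(\row\,h)$ and also to $\iota_2(\col\,h)$. Apply
Theorem~\ref{t:two} and Lemma~\ref{l:basic}(3).
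\end{proof}

Without $\oplus$, we can return both candidates. This realizes the usual
arithmetical encoding of disjunction, in which the quantifier $\exists z$
carries no computational content.

\begin{cor}\label{c:untagged}
In the original calculus, for all $A$ and $B$:
\begin{enumerate}
 \item $\lambda h.(\lambda v.\row\,h,\lambda v.\col\,h)\Vvdash
       H\to\exists z.\big((z=0\to C_1)\land(\neg(z=0)\to C_2)\big)$;
 \item $\tv{\LLPO}\neq\emptyset$ for every state $\s$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $h\in\tv H$. If $\row\,h\in\tv{C_1}$, take $z=0$. The first
conjunct is realized by anti-reduction, and the second because
$\tv{\neg(0=0)}$ is empty. Otherwise $\col\,h\in\tv{C_2}$, and we take
$z=1$. The second conjunct is realized by anti-reduction, and the first
because $\tv{1=0}$ is empty.

(2) If $\tv H$ is empty, any term will do. If $h\in\tv H$, one of
$\lambda v.\iota_1(\row\,h)$ and $\lambda v.\iota_2(\col\,h)$ will do.
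\end{proof}

\section{Limitations of the original calculus}\label{s:limits}

From now on we work in the original calculus. We show that
Corollary~\ref{c:fork} fails there, so that the two candidates cannot be
reduced to one. The difference between the calculi lies in the next lemma.

\begin{lem}\label{l:tag}
No term $t$ satisfies both $t\red_\s\iota_1(u)$ and $t\red_\s\iota_2(v)$.
\end{lem}
\begin{proof}
A reduction that stays in the state $\s$ uses only the rules for
$\lambda$, $\pi_i$, $\rec$ and $\mathsf{case}$, the rule
$\get\triangleright\overline\s$, and the rules
$\set\,\overline n\,t'\triangleright t'$ for $n\leq\s$. These rules are
left-linear and do not overlap. Allowed in all contexts, they form an
orthogonal combinatory reduction system, and every such system is
confluent~\cite{KOR93}. No rule applies at the root of an injection, so
$\iota_1(u)$ and $\iota_2(v)$ have no common reduct.
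\end{proof}

We use two standard facts. First, every primitive recursive function $p$
has a term $P$ such that
$P\,u_1\cdots u_k\red_\s\overline{p(n_1,\dots,n_k)}$ whenever
$u_j\red_\s\overline{n_j}$ for all $j$. Indeed, take $\lambda\vec x.0$,
$\suc$ and $\lambda\vec x.x_j$ for the initial functions,
$\lambda\vec x.G\,(G_1\,\vec x)\cdots(G_l\,\vec x)$ for composition, and
$\lambda y\vec x.\rec\,(G\,\vec x)\,(\lambda mr.G'\,m\,r\,\vec x)\,y$ for
recursion.

Second, there are disjoint recursively enumerable sets $K_1,K_2$ such that
no recursive set contains one and is disjoint from the
other~\cite[\S61]{Kleene52}. Choose primitive recursive $p_1,p_2$ such that
$k\in K_i$ if and only if $p_i(k,n)\neq0$ for some $n$. For an individual
$\tau$, let $L_\tau$ be the instance of $\LLPO$ given by the internal
formulas
\[
 A(x)\defeq(p_1(\tau,x)=0),\qquad B(y)\defeq(p_2(\tau,y)=0).
\]

\begin{thm}\label{t:no}
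In the original calculus, no term is a universal realizer of all the closed
formulas $L_k$, $k\in\N$. Moreover, the single instance $L_\delta$ has no
universal realizer.
\end{thm}
\begin{proof}
If either claim fails, there is a term $t$ such that, for every $k$, we
have $t\in|L_\tau|_k$ for some $\tau$ with $\tau(k)=k$. Fix $k$ and such a
$\tau$, and work in the state $k$. Let $P$ represent $p_1$, and put
\[
 h_k\defeq\lambda wxzy.\,\rec\ \iota_1(I)\ (\lambda ab.\iota_2(I))\
          (P\,\overline k\,x).
\]
If $p_1(k,n)=0$, then
$h_k\,w\,\overline n\,z\,\overline m\red_k\iota_1(I)$. Otherwise this term
reduces to $\iota_2(I)$, and $p_2(k,m)=0$ because $k$ is in $K_1$ and so
not in $K_2$. By Lemma~\ref{l:basic}, $h_k$ realizes the premise of
$L_\tau$.

It follows that $t\,h_k\red_k\iota_{i(k)}(u)$ for some $i(k)$ and some
realizer $u$ of the corresponding disjunct. For every $n$, the term
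$u\,0\,\overline n$ then realizes $p_{i(k)}(\tau,n)=0$. By
Lemma~\ref{l:basic}(4), we get $k\notin K_{i(k)}$.

By Lemma~\ref{l:tag}, we can compute $i(k)$ by enumerating the reductions
of $t\,h_k$ that stay in the state $k$ until an injection appears. So
$\{k:i(k)=1\}$ is a recursive set which contains $K_2$ and is disjoint from
$K_1$, a contradiction.
\end{proof}

\begin{rem}
Let us locate the gap in \cite[Section~6.3]{DM23}. Writing
$A_{\leq z}\defeq\faN x.(x\leq z\to A(x))$, that proof needs universal
realizers of both
\[
 A(0)\to A_{\leq0}\qquad\text{and}\qquad A_{\leq\delta}\to\fast y.A(y).
\]
It obtains the first from (L) and the second from (C). Each fails under the
other reading, for $A(x)\defeq(x=0)$ in the state $0$. Under (C), take $f$
with $f(0)=1$ and $f(1)=0$. Then $\set\,\overline1\,0$ realizes $f\leq0$
while nothing realizes $f=0$, so $A_{\leq0}$ has no realizer, although
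$A(0)$ has one. Under (L), the term $\lambda xv.I$ realizes
$A_{\leq\delta}$, while $\fast y.(y=0)$ has no realizer.
\end{rem}

\section{Idealization}\label{s:ideal}

The argument for Idealization in \cite[Section~5.3]{DM23} also uses both
readings. We show that (C) alone is enough, with a different realizer. We
first record how $\exN$ behaves.

\begin{lem}\label{l:ex}
If $u\in\tv{D(f)}$, then
$\lambda k.k\,\overline{f(\s)}\,u\in\tv{\exN x.D(x)}$. If $\tv{D(f)}$ is
empty for every individual $f$, then so is $\tv{\exN x.D(x)}$.
\end{lem}
\begin{proof}
If $k\in\tv{\faN x.(D(x)\to X)}$, then $k\,\overline{f(\s)}\,u\in\tv X$, and
the first claim follows by anti-reduction. For the second, interpret $X$ by
$\emptyset$. Then every term realizes $\faN x.(D(x)\to X)$, and none
realizes $X$.
\end{proof}

Only the current value of the witness has to be computed. We can therefore
choose its later values freely, and devote one later state to each standard
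number. Put
\[
 \jump\defeq\lambda wy.\,\set\,
            \big(\rec\,(\suc\,\get)\,(\lambda ar.\suc\,r)\,y\big)\,0.
\]
By induction on $m$, we have
$\rec\,(\suc\,\get)\,(\lambda ar.\suc\,r)\,\overline m
\red_\s\overline{\s+1+m}$, so that
\begin{equation}\label{e:jump}
 (\jump\,w\,\overline m;\s)\red(0;\s+1+m).
\end{equation}

\begin{thm}[Idealization]\label{t:ideal}
Under \textup{(C)}, for every $R\subseteq\N^2$, the term
$\lambda hk.k\,0\,\jump$ is a universal realizer of
\[
 \big(\fast n.\exN x.\fast y.(y\leq n\to R(x,y))\big)\to
 \exN x.\fast y.R(x,y).
\]
\end{thm}
\begin{proof}
Let $h$ realize the premise in the state $\s$, and let $m\in\N$. Then
$h\,0\,\overline m$ realizes $\exN x.\fast y.(y\leq m\to R(x,y))$. By
Lemma~\ref{l:ex}, some $v$ realizes $\fast y.(y\leq m\to R(g,y))$ for some
individual $g$. Thus $v\,0\,\overline m\,0\in\tv{R(g,m)}$, and so there is
a number $n_m$ with $R(n_m,m)$.

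Define $f(\s')\defeq0$ for $\s'\leq\s$, and $f(\s+1+m)\defeq n_m$. By
\eqref{e:jump} and (C), we have $\jump\in\tv{\fast y.R(f,y)}$. Since
$f(\s)=0$, Lemma~\ref{l:ex} and anti-reduction give the result.
\end{proof}

\begin{rem}
The reading (C) cannot be replaced by (L). Under (L), let $R(x,y)$ be
$y\leq x$. Then $\lambda wnk.k\,n\,0$ realizes the premise. The conclusion
has no realizer by Lemma~\ref{l:ex}, since no number $f(\s)$ bounds every
$m$. On the other hand, our realizer discards its argument, which shows
that under (C) the principle requires no computation of witnesses.
\end{rem}

\section{Related and future work}\label{s:related}

\subsection{Related work}
The interpretation and both statements studied here are due to Dinis and
Miquey~\cite{DM21,DM23}, as is the idea of raising the state to realize
Idealization. We know of no other proof or correction of these statements.
The derivation of $\LLPO$ given by van den Berg, Briseid and
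Safarik~\cite[Section~3]{BBS12} takes place in a different system and is
not affected by Theorem~\ref{t:no}. Returning several candidates, one of
which is correct, is the idea behind their Herbrand realizability.

Our tools are classical. Unbounded search is the usual realizer of Markov's
principle, and Theorem~\ref{t:no} adapts the well-known refutation of LLPO
in recursive mathematics (see~\cite{BR87}). The scheme $\LLPO$ has the shape
of the constant domain axiom. Aschieri~\cite{Aschieri18} interprets this
axiom computationally in pure logic and shows that it is not constructive
in arithmetic. Over Heyting arithmetic it is in fact equivalent to excluded
middle \cite[Proposition~7.1]{FK20}.

The instruction $\oplus$ is the fork of Krivine's realizability, studied
in~\cite{Geoffroy18,Miquel20}. It asks only that some run be correct, and
so gives no method for finding the correct disjunct. It is also a strong
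addition: in those settings, it is the instruction that makes realizability
models collapse to forcing models.

\subsection{Horizons}
Theorem~\ref{t:no} uses the fact that a realizer of a disjunction must
commit to a correct disjunct in every slice. It would be interesting to
know whether a compositional interpretation that lets this commitment be
revised as the state grows can realize $\LLPO$ for decidable formulas with
deterministic terms.

\end{document}
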